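\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the degenerate Brion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

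\begin{document}
\maketitle

\begin{abstract}
Peterson's degenerate Brion formula expands the integral of $e^{\ip{\alpha}{x}}$ over a polytope, or its sum over the lattice points of the polytope, into local terms that are all holomorphic at a prescribed point $\alpha=\xi$. The hard part is the holomorphicity. We prove it by a short induction on faces.

For integrals, the inductive step is one application of the divergence theorem, and it also gives an explicit formula for each term. For lattice sums, the same induction shows that finitely many difference operators turn each of Peterson's alternating Levi cones into a function of bounded support. This argument applies directly to every complex $\xi$ and uses no Euler--Maclaurin formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The continuous setting}

Let $\fp$ be a polytope in a Euclidean space $V$, and put $I(\fp;\alpha)=\int_\fp e^{\ip{\alpha}{x}}dx$ for $\alpha\in V^*_\C$. Brion's formula \cite{brion} writes this entire function as a sum of meromorphic functions, one for each vertex. If a functional $\xi$ is constant along some edge, then some of the summands are singular at $\xi$. Peterson \cite{peterson} found a replacement for Brion's formula that is adapted to a given $\xi$ and has no singular terms there. Our aim is a simpler proof of his result, which we now recall.

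For a face $\ff$, let $\lin(\ff)$ be the linear space parallel to $\ff$. Superscripts $\ff$ and $\ff^\perp$ on a vector or a set denote orthogonal projection to $\lin(\ff)$ and $\lin(\ff)^\perp$. For faces $\fh\subseteq\fq$, the \emph{transverse cone} $\ft_\fh^\fq$ consists of the vectors orthogonal to $\lin(\fh)$ that point from the relative interior of $\fh$ into $\fq$. Its vertex is the origin. Square brackets denote indicator functions.

Fix a subspace $W\subseteq V$, and call a face $\ff$ \emph{flat} if $\lin(\ff)\subseteq W$. In the continuous setting we take $W=V\cap\ker\xi$, so the flat faces are those on which $\xi$ is constant. For a flat face $\ff$ and any face $\fq\supseteq\ff$, define
\begin{equation}\label{eq:def}
L_\ff^\fq=\sum_{\ff=\fh_0\subsetneq\dots\subsetneq\fh_\ell\subseteq\fq}(-1)^\ell\,
[\ft_{\fh_0}^{\fh_1}\times\dots\times\ft_{\fh_{\ell-1}}^{\fh_\ell}\times\ft_{\fh_\ell}^{\fq}],
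\end{equation}
where $\ell\ge0$ and every $\fh_j$ is flat. The factors of each product lie in mutually orthogonal subspaces. The \emph{alternating Levi cone} $\LC_\ff^\fq$ is the translate of $L_\ff^\fq$ by the point $\ff^{\ff^\perp}$. (Our $\ft$ and $L$ are written ${}^0\ft$ and ${}^0\LC(\xi)$ in \cite{peterson}.) The sign $\equiv$ means equality modulo indicator functions of polyhedra that contain lines.

\begin{theorem}[{\cite[Theorem 1.1]{peterson}}]\label{thm:decomp}
For every $W$ we have $[\fp]\equiv\sum_{\ff\ \mathrm{flat}}[\ff^\ff]\times\LC_\ff^\fp$.
\end{theorem}

This is a formal consequence of the Brianchon--Gram relation, and we give essentially Peterson's proof. The main result is the next one. Let $\eta_\fg^\fq\in\lin(\fq)$ be the outer unit normal of a facet $\fg$ of $\fq$. We identify $V^*_\C$ with $V_\C$ through the complex bilinear extension of the inner product.

\begin{theorem}\label{thm:cont}
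Let $\xi\in V^*_\C$ and $W=V\cap\ker\xi$, and let $\ff$ be flat. Then
\begin{equation}\label{eq:explicit}
I(L_\ff^\fp;\alpha)=\sum_{\ff=\fg_0\subset\dots\subset\fg_r=\fp}\ \prod_{j=1}^r
\frac{\ip{\bar\xi}{\eta_{\fg_{j-1}}^{\fg_j}}}{\ip{\alpha}{\bar\xi^{\,\fg_j}}},
\end{equation}
where the sum is over the chains in which each $\fg_{j-1}$ is a facet of $\fg_j$ and none of $\fg_1,\dots,\fg_r$ is flat. At $\alpha=\xi$ the denominators equal $\|\xi^{\fg_j}\|^2>0$. In particular, $I(L_\ff^\fp;\alpha)$ and $I(\LC_\ff^\fp;\alpha)$ are holomorphic at $\alpha=\xi$.
\end{theorem}

The holomorphicity is \cite[Theorem 1.2]{peterson}. Setting $\alpha=\xi$ in \eqref{eq:explicit} gives the value computed in its refinement, \cite[Theorem 3.8]{peterson}.

\begin{corollary}[Degenerate Brion formula for integrals]\label{cor:cont}
With $\xi$ and $W$ as in Theorem \ref{thm:cont},
\[
\int_\fp e^{\ip{\xi}{x}}dx
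=\sum_{\ff\ \mathrm{flat}}\vol(\ff)\,I(\LC_\ff^\fp;\xi)
=\sum_{\ff\ \mathrm{flat}}\vol(\ff)\,e^{\ip{\xi}{\ff}}\,I(L_\ff^\fp;\xi).
\]
\end{corollary}

Our only tool for Theorem \ref{thm:cont} is the divergence theorem for a constant vector times an exponential, as used by Barvinok \cite{barvinok93}. Diaz, Le and Robins \cite{dlr} iterate it down the face poset, using on each face the projection of the frequency vector. Peterson expands every cone of \eqref{eq:def} in this way. The resulting denominators are squared norms of projections of the variable $\alpha$, and some of them vanish at $\xi$. He cancels those by regrouping the flags, encoding them as binary sequences, and proving three lemmas on rational functions.

We use instead the \emph{fixed} vector $\bar\xi^{\,\fq}$ on the face $\fq$. This vector is orthogonal to all flat faces of $\fq$ at once. The divergence theorem therefore acts only on the last factor of each product in \eqref{eq:def}, with coefficients that do not depend on the chain. The alternating sum is never taken apart, and no vanishing denominator appears.

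\subsection{The discrete setting}

Now let $\Lambda\subset V$ be a lattice for which $\fp$ and the inner product are rational. Write $\Lambda_\ff=\Lambda\cap\lin(\ff)$ and $\Lambda_{\ff^\perp}=\Lambda\cap\lin(\ff)^\perp$. For a rational translate $s+\Gamma$ of a lattice, $S_{s+\Gamma}(\,\cdot\,;\alpha)$ denotes the sum of $e^{\ip{\alpha}{x}}$ over the points of $s+\Gamma$ in a polyhedron, continued meromorphically. Given any $\xi\in V^*_\C$, we now take
\begin{equation}\label{eq:W}
W=\operatorname{span}_{\mathbb R}\{\lambda\in\Lambda: e^{\ip{\xi}{\lambda}}=1\}.
\end{equation}
Thus $\ff$ is flat exactly when $e^{\ip{\xi}{\cdot}}=1$ on a finite index sublattice of $\Lambda_\ff$.

\begin{theorem}\label{thm:disc}
Let $W$ be as in \eqref{eq:W}, let $\ff$ be flat, and let $s\in\lin(\ff)^\perp$ be rational. Then $S_{s+\Lambda_{\ff^\perp}}(\LC_\ff^\fp;\alpha)$ is holomorphic at $\alpha=\xi$.
\end{theorem}

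\begin{corollary}[Degenerate Brion formula for lattice sums]\label{cor:disc}
With $W$ as in \eqref{eq:W},
\begin{equation}\label{eq:disc}
S_\Lambda(\fp;\alpha)=\sum_{\ff\ \mathrm{flat}}\ \sum_{\omega\in\Lambda/(\Lambda_\ff\oplus\Lambda_{\ff^\perp})}
S_{\omega^\ff+\Lambda_\ff}(\ff^\ff;\alpha)\,
S_{\omega^{\ff^\perp}+\Lambda_{\ff^\perp}}(\LC_\ff^\fp;\alpha),
\end{equation}
and every factor on the right is holomorphic at $\alpha=\xi$.
\end{corollary}

Peterson states these results under the hypothesis
\begin{equation}\label{eq:adapted}
\lambda\in\Lambda\ \text{ and }\ e^{\ip{\xi}{\lambda}}=1\quad\Longrightarrow\quad\ip{\xi}{\lambda}=0,
\end{equation}
and reaches general $\xi$ by passing to a sublattice. Under \eqref{eq:adapted}, a face is flat if and only if $\xi$ is constant on it. The first factor in \eqref{eq:disc} then has the same value at $\xi$ as at $0$, and we recover \cite[Theorem 1.4 and Corollary 1.5]{peterson}.

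The proof in \cite{peterson} combines the continuous theorem with the local Euler--Maclaurin formula of Berline and Vergne \cite{bv}, through an expansion over interlacing flags \cite[Theorem 5.2]{peterson}. We neither use nor reprove that expansion. We deduce Theorem \ref{thm:disc} from the following property of the function $L_\ff^\fp$ itself. Put $\Delta_bF(x)=F(x)-F(x-b)$.

\begin{theorem}\label{thm:bounded}
Let $W$ be a rational subspace and let $\ff$ be flat. There are $b_1,\dots,b_N\in\Lambda_{\ff^\perp}\setminus W$ such that $\Delta_{b_1}\cdots\Delta_{b_N}L_\ff^\fp$ has bounded support.
\end{theorem}

Clearing the denominator of a generating function with difference operators is a standard device in proofs of Brion's formula; see \cite{bhs}. Our proof of Theorem \ref{thm:bounded} also uses one-sided jumps of polyhedral functions, an idea familiar from Hadwiger's construction of the Euler characteristic; see \cite{kr}.

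Peterson gives two further forms of the discrete formula, whose statements involve the Berline--Vergne coefficients. We derive them in Section \ref{sec:EM}. In related recent work, Dupraz and Monin \cite{dm} remove the poles in a different way, by adding up Brion's vertex terms over classes of vertices connected by degenerate edges. Their terms are indexed by these classes and are different from the individual Levi cone terms treated here.

\subsection{An example}

We take a translate of the triangle in \cite[Section 1.3]{peterson}, with vertices $\fv=(0,0)$, $(2,0)$ and $(2,2)$. Let $\xi=(1,-1)$ and $\Lambda=\Z^2$. In both settings $W$ is spanned by $(1,1)$, and
\begin{align*}
L_\fv^\fp&=[\cone((1,0),(1,1))]-[\cone((1,1),(1,-1))]\\
&=-[\{a(1,0)+c(1,-1):a\ge0,\ c>0\}].
\end{align*}
Both cones on the first line contribute a pole along $\alpha_1+\alpha_2=0$. The sum \eqref{eq:explicit} has a single chain, which passes through the horizontal edge, and it gives
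\[
I(L_\fv^\fp;\alpha)=\frac{-1}{\alpha_1}\cdot\frac{1}{\alpha_1-\alpha_2}.
\]
The operator $\Delta_{(1,0)}\Delta_{(1,-1)}$ cuts $L_\fv^\fp$ down to the parallelogram $0\le a<1$, $0<c\le1$, whose only lattice point is $(1,-1)$. Hence
\[
S_\Lambda(L_\fv^\fp;\alpha)=\frac{-e^{\alpha_1-\alpha_2}}{(1-e^{\alpha_1})(1-e^{\alpha_1-\alpha_2})}.
\]
Both functions are holomorphic at $\xi$.

\section{Background and notation}

\subsection{Virtual polyhedra and their transforms}\label{sec:background}

A \emph{virtual polyhedron} is a finite linear combination of indicator functions of closed convex polyhedra. If $F$ and $G$ are supported in orthogonal subspaces $U$ and $U'$, then $F\times G$ is the function supported in $U\oplus U'$ with $(F\times G)(x+y)=F(x)G(y)$ for $x\in U$ and $y\in U'$. We use two classical facts; see \cite{barvinok08,bhs}.

First, the integral of $e^{\ip{\alpha}{x}}$ along a fixed affine subspace extends to a linear map $I$ from virtual polyhedra in that subspace to meromorphic functions of $\alpha$. Likewise, the sum over $s+\Gamma$ extends to a linear map $S_{s+\Gamma}$ on rational virtual polyhedra. Both maps vanish on polyhedra containing lines. On any other polyhedron they are the meromorphic continuations of the absolutely convergent integral or sum. Consequently, translation by $b$ multiplies $I$ by $e^{\ip{\alpha}{b}}$, and it does the same to $S_{s+\Gamma}$ if $b\in\Gamma$. Also $I(F\times G;\alpha)=I(F;\alpha)I(G;\alpha)$, and the same holds for the sum over a product of lattice translates in $U$ and $U'$.

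We always integrate a polyhedron with the Euclidean measure on its affine span, and a point has measure $1$. The cones in \eqref{eq:def} all span $\lin(\fq)\cap\lin(\ff)^\perp$, so this convention defines $I(L_\ff^\fq;\alpha)$. The transforms of $L_\ff^\fq$ and $\LC_\ff^\fq$ depend only on $\alpha^{\ff^\perp}$, so it makes no difference whether we view them as functions on $V^*_\C$ or on $(\lin(\ff)^\perp)^*_\C$.

Second, the Brianchon--Gram relation says that the indicator function of a polytope $\fq$ is the sum, with signs $(-1)^{\dim\fg}$, of those of the tangent cones at its faces $\fg$. All of these cones except those at the vertices contain lines, so
\begin{equation}\label{eq:BG}
[\fq]\equiv\sum_{\fv\text{ vertex of }\fq}[\fv+\ft_\fv^\fq].
\end{equation}

\subsection{Transverse cones and Levi cones}

For faces $\fh\subseteq\fq$ we have
\[
\ft_\fh^\fq=\{x\in\lin(\fq)\cap\lin(\fh)^\perp:\ \ip{\eta_\fg^\fq}{x}\le0\text{ for all facets }\fg\supseteq\fh\text{ of }\fq\}.
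\]
This cone is pointed and spans $\lin(\fq)\cap\lin(\fh)^\perp$. Its faces are the cones $\ft_\fh^\fg$ with $\fh\subseteq\fg\subseteq\fq$. If $\fg$ is a facet of $\fq$ containing $\fh$, then $\ft_\fh^\fg$ is a facet of $\ft_\fh^\fq$ with the same outer normal $\eta_\fg^\fq$. We put $\ft_\fh^\fg=\emptyset$ when $\fh\not\subseteq\fg$. Then $\ft_\fh^\fg\cap\ft_\fh^{\fg'}=\ft_\fh^{\fg\cap\fg'}$ in all cases.

We need two properties of $L_\ff^\fq$. Grouping the chains in \eqref{eq:def} by their last member gives
\begin{equation}\label{eq:last}
L_\ff^\fq=\sum_{\fh\supseteq\ff,\ \fh\text{ flat}}M_\ff^\fh\times[\ft_\fh^\fq].
\end{equation}
Here $M_\ff^\fh$ is a combination of cones spanning $\lin(\fh)\cap\lin(\ff)^\perp$. All that matters about it is that \emph{it does not depend on $\fq$}. The other property is
\begin{equation}\label{eq:base}
L_\ff^\ff=[\{0\}],\qquad L_\ff^\fq=0\quad\text{if $\fq\supsetneq\ff$ is flat}.
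\end{equation}
Indeed, $\ft_\fq^\fq=\{0\}$, so in the second case each chain ending at $\fq$ cancels the chain obtained from it by deleting $\fq$.

\section{Degenerate Brion formula: continuous setting}

\subsection{Holomorphicity}

Let $\fk$ be a pointed cone with vertex $0$, and let $b$ lie in its complex linear span. Then
\begin{equation}\label{eq:stokes}
\ip{\alpha}{b}\,I(\fk;\alpha)=\sum_{\fk'\text{ facet of }\fk}\ip{b}{\eta_{\fk'}^\fk}\,I(\fk';\alpha).
\end{equation}
When $b$ is real and $\operatorname{Re}\alpha$ is negative on $\fk\setminus\{0\}$, this is the divergence theorem for the field $e^{\ip{\alpha}{x}}b$, which decays exponentially on $\fk$. The general case follows by linearity in $b$ and continuation in $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We prove \eqref{eq:explicit} with any face $\fq\supseteq\ff$ in place of $\fp$, by induction on $\dim\fq$. If $\fq$ is flat, then by \eqref{eq:base} both sides are $1$ for $\fq=\ff$ and $0$ otherwise.

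Suppose $\fq$ is not flat, and put $b=\bar\xi^{\,\fq}$. Then $\ip{\xi}{b}=\|\xi^\fq\|^2>0$. If $\fh\subseteq\fq$ is flat and $x\in\lin(\fh)$, then $\ip{b}{x}=\overline{\ip{\xi}{x}}=0$. So $b$ lies in the complex span of $\ft_\fh^\fq$ for \emph{every} flat $\fh\subseteq\fq$, and \eqref{eq:stokes} gives
\[
\ip{\alpha}{b}\,I(\ft_\fh^\fq;\alpha)=\sum_{\fg\text{ facet of }\fq}\ip{\bar\xi}{\eta_\fg^\fq}\,I(\ft_\fh^\fg;\alpha).
\]
Multiply by $I(M_\ff^\fh;\alpha)$ and sum over the flat faces $\fh$ with $\ff\subseteq\fh\subseteq\fq$. By \eqref{eq:last}, the result is
\[
I(L_\ff^\fq;\alpha)=\sum_{\fg\supseteq\ff,\ \fg\text{ facet of }\fq}
\frac{\ip{\bar\xi}{\eta_\fg^\fq}}{\ip{\alpha}{\bar\xi^{\,\fq}}}\;I(L_\ff^\fg;\alpha).
\]
Substituting the formula for each $I(L_\ff^\fg;\alpha)$ completes the induction. Finally, $I(\LC_\ff^\fp;\alpha)$ is an exponential times $I(L_\ff^\fp;\alpha)$.
\end{proof}

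\subsection{The decomposition of the polytope}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Every vertex $\fv$ is flat. Grouping the chains in $L_\fv^\fp$ with $\ell\ge1$ by $\ff=\fh_1$ gives $L_\fv^\fp=[\ft_\fv^\fp]-\sum_{\ff\supsetneq\fv,\ \ff\text{ flat}}[\ft_\fv^\ff]\times L_\ff^\fp$. Move the sum to the left and translate by $\fv=\fv^\ff+\ff^{\ff^\perp}$ to get
\[
[\fv+\ft_\fv^\fp]=\sum_{\ff\supseteq\fv,\ \ff\text{ flat}}[\fv^\ff+\ft_\fv^\ff]\times\LC_\ff^\fp .
\]
Now sum over $\fv$. Apply \eqref{eq:BG} to $\fp$ on the left and to each $\ff^\ff$ on the right.
\end{proof}

All polyhedra discarded in this proof lie in the affine span of $\fp$, and they are rational if $\fp$ and the inner product are. So we may apply $I$, or in the rational case $S_\Lambda$, to the decomposition.

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Theorem \ref{thm:decomp} gives $I(\fp;\alpha)=\sum_{\ff\text{ flat}}I(\ff^\ff;\alpha)\,I(\LC_\ff^\fp;\alpha)$. By Theorem \ref{thm:cont} we may set $\alpha=\xi$ in each term. Since $\xi$ vanishes on $\lin(\ff)$, we have $I(\ff^\ff;\xi)=\vol(\ff)$ and $I(\LC_\ff^\fp;\xi)=e^{\ip{\xi}{\ff}}I(L_\ff^\fp;\xi)$.
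\end{proof}

\section{Degenerate Brion formula: discrete setting}

\subsection{Jumps and bounded support}

Lattice sums see lower dimensional faces, so we replace the divergence theorem by a pointwise identity. A virtual polyhedron $F$ restricts to a step function on every line. Define its \emph{jump} in the direction $b$ by
\[
J_bF(x)=F(x)-\lim_{\varepsilon\downarrow0}F(x+\varepsilon b).
\]
The operator $J_b$ is linear and commutes with translations, hence with every $\Delta_c$.

\begin{lemma}\label{lem:jump}
Let $\ff\subseteq\fq$ with $\ff$ flat, and let $b\in\lin(\fq)$ be orthogonal to $\lin(\fq)\cap W$. Then $J_bL_\ff^\fq$ is a linear combination of the functions $L_\ff^\fg$ with $\ff\subseteq\fg\subsetneq\fq$.
\end{lemma}

\begin{proof}
Let $\fg_1,\dots,\fg_m$ be the facets of $\fq$ that contain $\ff$ and satisfy $\ip{b}{\eta_{\fg_i}^\fq}>0$. For nonempty $A\subseteq\{1,\dots,m\}$ put $\fg_A=\bigcap_{i\in A}\fg_i$.

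Let $\fh$ be flat with $\ff\subseteq\fh\subseteq\fq$. Then $b\in\lin(\fq)\cap\lin(\fh)^\perp$, which is the span of $\ft_\fh^\fq$. As this cone is closed, $J_b[\ft_\fh^\fq]$ is the indicator function of the set of its points from which a small step in the direction $b$ leaves it. These are the points on facets whose outer normals have positive inner product with $b$. By inclusion--exclusion,
\[
J_b[\ft_\fh^\fq]=[\ft_\fh^{\fg_1}\cup\dots\cup\ft_\fh^{\fg_m}]=\sum_{A\neq\emptyset}(-1)^{|A|-1}[\ft_\fh^{\fg_A}].
\]
Since $b\perp\lin(\fh)$, we have $J_b(M_\ff^\fh\times[\ft_\fh^\fq])=M_\ff^\fh\times J_b[\ft_\fh^\fq]$. Summing over $\fh$ and using \eqref{eq:last} gives $J_bL_\ff^\fq=\sum_{A\ne\emptyset}(-1)^{|A|-1}L_\ff^{\fg_A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
For each face $\fq\supseteq\ff$ we find a product $D_\fq$ of operators $\Delta_b$, with $b\in\Lambda_{\ff^\perp}\setminus W$, such that $D_\fq L_\ff^\fq$ has bounded support. We use induction on $\dim\fq$. If $\fq$ is flat, the empty product works by \eqref{eq:base}.

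Otherwise $\lin(\fq)\cap W$ is a proper rational subspace of $\lin(\fq)$. Choose a nonzero $b\in\Lambda\cap\lin(\fq)$ orthogonal to it. Then $b\in\Lambda_{\ff^\perp}\setminus W$. Let $D$ be the product of the $D_\fg$ over $\ff\subseteq\fg\subsetneq\fq$, and put $G=DL_\ff^\fq$. Difference operators commute with each other and preserve bounded support, so $DL_\ff^\fg$ has bounded support for each such $\fg$. By Lemma \ref{lem:jump}, applied to $b$ and to $-b$, both functions $J_{\pm b}G=DJ_{\pm b}L_\ff^\fq$ have bounded support.

If $\|x\|$ is large, the segment from $x-b$ to $x$ misses both supports. On this segment $G$ is then a step function with no jump from either side, so $G(x)=G(x-b)$. Thus $D_\fq=\Delta_bD$ works.
\end{proof}

\subsection{Holomorphicity and the formula}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
The subspace \eqref{eq:W} is rational, so Theorem \ref{thm:bounded} provides $b_1,\dots,b_N$. Then
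\[
S_{s+\Lambda_{\ff^\perp}}(\LC_\ff^\fp;\alpha)\,\prod_{i=1}^N\bigl(1-e^{\ip{\alpha}{b_i}}\bigr)
=S_{s+\Lambda_{\ff^\perp}}\bigl(\Delta_{b_1}\cdots\Delta_{b_N}\LC_\ff^\fp;\alpha\bigr).
\]
The virtual polyhedron on the right has bounded support. Intersecting its constituents with a large rational box writes it as a combination of rational polytopes, so the right side is entire. Each $b_i$ lies in $\Lambda\setminus W$, so $e^{\ip{\xi}{b_i}}\ne1$, and we may divide by the product near $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Apply $S_\Lambda$ to Theorem \ref{thm:decomp}. In the term indexed by $\ff$, split $\Lambda$ into the finitely many cosets of $\Lambda_\ff\oplus\Lambda_{\ff^\perp}$. The coset of $\omega$ is the product $(\omega^\ff+\Lambda_\ff)\times(\omega^{\ff^\perp}+\Lambda_{\ff^\perp})$, which gives \eqref{eq:disc}. The first factor there is a finite sum of exponentials, and Theorem \ref{thm:disc} applies to the second.
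\end{proof}

\subsection{The Euler--Maclaurin versions}\label{sec:EM}

We end with \cite[Corollaries 1.6 and 1.7]{peterson}. Nothing above depends on this subsection. A superscript $\Gamma$ on $I$ or $\vol$ means that the measure is scaled to give the lattice $\Gamma$ covolume $1$.

Let $U$ be a space with a lattice $\Gamma$ and a rational inner product. Berline and Vergne \cite{bv} attach to each pointed rational cone $\fk\subseteq U$, with any rational vertex, a meromorphic function $\mu^\Gamma(\fk;\alpha)$ of $\alpha\in U^*_\C$. This function is holomorphic at $0$, it equals $1$ if $U=0$, and every rational polyhedron $\fq\subseteq U$ without lines satisfies
\begin{equation}\label{eq:BV}
S_\Gamma(\fq;\alpha)=\sum_{\fg\text{ face of }\fq}\mu^{\Gamma^{\fg^\perp}}\bigl(\fg^{\fg^\perp}+\ft_\fg^\fq;\alpha\bigr)\,I^{\Gamma_\fg}(\fg;\alpha).
\end{equation}
Here $\Gamma_\fg=\Gamma\cap\lin(\fg)$, and $\mu$ is formed in $U\cap\lin(\fg)^\perp$ and evaluated at the projection of $\alpha$.

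\begin{corollary}
Assume \eqref{eq:adapted}. Then $S_\Lambda(\fp;\xi)=\sum_{\fg\ \mathrm{flat}}\vol^{\Lambda_\fg}(\fg)\,c_\fg$ with either of the following choices of coefficients, all of whose factors are well defined:
\begin{align}
c_\fg&=\sum_{\substack{\ff\supseteq\fg\\ \ff\ \mathrm{flat}}}\ \sum_{\omega\in\Lambda/(\Lambda_\ff\oplus\Lambda_{\ff^\perp})}
\mu^{(\Lambda_\ff)^{\fg^\perp}}\bigl(((\fg-\omega)^\ff)^{\fg^\perp}+\ft_\fg^\ff;0\bigr)\,
S_{\omega^{\ff^\perp}+\Lambda_{\ff^\perp}}(\LC_\ff^\fp;\xi),\label{eq:v2}\\
c_\fg&=\sum_{\substack{\ff\supseteq\fg\\ \ff=\fg\ \mathrm{or}\ \ff\ \mathrm{not\ flat}}}
\mu^{\Lambda^{\ff^\perp}}\bigl(\ff^{\ff^\perp}+\ft_\ff^\fp;\xi\bigr)\,
I^{(\Lambda_\ff)^{\fg^\perp}}(\LC_\fg^\ff;\xi).\label{eq:v3}
\end{align}
\end{corollary}

\begin{proof}
At $\alpha=\xi$ the first factor in \eqref{eq:disc} equals $S_{\Lambda_\ff}((\ff-\omega)^\ff;0)$. Expanding it by \eqref{eq:BV} in the space $\lin(\ff)$ gives \eqref{eq:v2}.

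For \eqref{eq:v3} we first check that the functions $\mu$ are holomorphic at $\xi$. Triangulating a pointed rational cone shows that its transforms $I$ and $S$ become entire after multiplication by finitely many factors $\ip{\alpha}{\lambda}$ and $1-e^{\ip{\alpha}{\lambda}}$, with $\lambda$ a nonzero lattice vector. The same then holds for $\mu$, by induction on the dimension: apply \eqref{eq:BV} to the cone and solve for the vertex term. We may take every $\lambda$ in $\Lambda$, because each vector of a projected lattice has a positive multiple in $\Lambda$ and $1-e^z$ divides $1-e^{mz}$.

The polar set of a meromorphic function has pure codimension one. So the polar set of $\mu$ is a union of hyperplanes $\ip{\alpha}{\lambda}=2\pi ik$ with $\lambda\in\Lambda$ and $k\in\Z$. If one of them contained $\xi$, then \eqref{eq:adapted} would force $k=0$. That hyperplane would then contain $0$, where $\mu$ is holomorphic, a contradiction.

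We may therefore set $\alpha=\xi$ in \eqref{eq:BV} for $\fq=\fp$, and apply Corollary \ref{cor:cont} to each face $\ff$. For $\fg\subseteq\ff$, extending a basis of $\Lambda_\fg$ to one of $\Lambda_\ff$ shows that the covolume of $\Lambda_\ff$ is the product of those of $\Lambda_\fg$ and $(\Lambda_\ff)^{\fg^\perp}=\Lambda^{\fg^\perp}\cap\lin(\ff)$. Hence
\[
I^{\Lambda_\ff}(\ff;\xi)=\sum_{\fg\subseteq\ff,\ \fg\text{ flat}}\vol^{\Lambda_\fg}(\fg)\,I^{(\Lambda_\ff)^{\fg^\perp}}(\LC_\fg^\ff;\xi).
\]
By \eqref{eq:base}, the terms with $\ff\supsetneq\fg$ flat vanish. Collecting the rest according to $\fg$ gives \eqref{eq:v3}.
\end{proof}

\end{document}
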